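\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1^{\top}}

\begin{document}

\title{Extending causal inferences from a randomized trial to a target population when every covariate is misclassified: a sharp identification threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study designs that combine a randomized trial with a sample of non-randomized individuals when every covariate is misclassified in both datasets. The error rates are unknown and may differ between the datasets, and there are no validation data or repeated measurements. We determine how much must be assumed about trial participation. Suppose there are $p\ge 11$ binary covariates with independent errors, and the logistic model for participation includes all interactions up to order $k$. Then potential outcome means among non-randomized individuals are identified for almost all parameter values if and only if $k\le p-3$. When the covariates have a common number of levels greater than two, the threshold is $k\le p-1$. Under a main-effects model, five binary covariates suffice and four do not. We also prove identification for two kinds of dependent errors and give a root-$n$ consistent estimator.
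\end{abstract}

\noindent
Standardization and weighting can extend trial results to a target population when baseline covariates are available for trial participants and for a sample of non-randomized individuals \cite{cole,westreich}. Dahabreh et al.\ \cite{dahabreh} classified the designs that supply such data. They showed that the potential outcome mean among non-randomized individuals is identified in all of them, whereas the mean in the whole population also requires a known sampling probability. These results assume that both datasets correctly record the covariates that make the two groups exchangeable. In practice, a trial may ascertain heart failure by examination while the other dataset relies on billing codes. Adjustment for misclassified covariates leaves bias even when the error rates agree \cite{greenland}. When they disagree, a difference between the two covariate distributions may reflect selection, measurement, or both.

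Existing remedies bring in further information. Effect restoration uses known error rates or a second proxy for the same variable \cite{kuroki,miao}. Proximal methods for transportability use a proxy whose conditional distribution is the same in every population, together with a second auxiliary variable or several source populations \cite{su,tsai,iglesias}. The closest two-sample result, by Carroll, Chen and Hu \cite{carroll}, allows unknown errors in one covariate. It relies on error-free variables and on a conditional distribution common to the two samples. For continuous covariates with additive errors, dependence among the covariates can identify their distribution up to translation \cite{gassiat}, but that argument does not cover misclassification. Without such information or structure, the usual recourse is sensitivity analysis \cite{nguyen}.

In this paper we show that one error-prone measurement of each categorical covariate is typically enough, even if the two datasets have no variable in common. The participation model need only omit its highest-order interactions, and we determine exactly how many orders must be omitted. We then treat main-effects models, dependent errors, and estimation. All proofs are in the Appendix.

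\section{Sampling properties and the observed data}

Let $S$ indicate trial participation, $A$ the assigned treatment, and $Y$ the outcome. Let $X=(X_1,\dots,X_p)$ be the \emph{true} covariates, where $X_j$ takes values in $\{1,\dots,d_j\}$ and $d_j\ge2$ is known. Write $\cX$ for the set of covariate patterns, $N=\prod_j d_j$ for their number, and $d=\max_j d_j$.

We use the designs of \cite{dahabreh}. All participants are sampled, and non-randomized individuals are sampled at random with a constant probability. That probability is known in a \emph{nested} design and unknown in a \emph{non-nested} design. Unlike in \cite{dahabreh}, $X$ is never observed. The data consist of realizations of
\begin{align*}
&(V,A,Y)\quad\text{for trial participants, and}\\
&W\quad\text{for sampled non-randomized individuals,}
\end{align*}
where $V_j$ and $W_j$ are measurements of $X_j$. They may take values in different spaces. For example, $V_j$ may be a laboratory value and $W_j$ a diagnostic code.

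\section{Causal quantities of interest and identifiability conditions}

\subsection{Causal quantities of interest}

Let $Y^a$ be the potential outcome under treatment $a$. Our target is $\psi=\E[Y^a\mid S=0]$. Randomization identifies $\E[Y^a\mid S=1]$, and nested designs identify $\Pr[S=1]$ \cite{dahabreh}. In a nested design, therefore, $\E[Y^a]$ is identified exactly when $\psi$ is.

\subsection{Identifiability conditions}

A function on $\cX$ has \emph{order at most $k$} if it is a sum of functions that each depend on at most $k$ covariates. Let $\cE_k$ be the space of these functions. We assume the following.

\medskip\noindent
(1) \emph{Consistency:} $Y=Y^a$ for participants with $A=a$.

\noindent
(2) \emph{Randomization:} among participants, $A$ is independent of $(X,Y^a)$ given $V$, and $\Pr[A=a\mid V,S=1]$ is known and bounded away from zero.

\noindent
(3) \emph{Mean exchangeability given the true covariates:} $\E[Y^a\mid X,S=1]=\E[Y^a\mid X,S=0]$.

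\noindent
(4) \emph{Positivity:} every covariate pattern has positive probability in both groups.

\noindent
(5) \emph{Errors unrelated to the outcome:} $\E[Y^a\mid X,V,S=1]=\E[Y^a\mid X,S=1]$.

\noindent
(6) \emph{Independent, informative errors:} given $X$ and $S=1$, the $V_j$ are independent, and the distribution of $V_j$ depends only on $X_j$. Its $d_j$ conditional distributions are linearly independent. The same holds for the $W_j$ given $X$ and $S=0$.

\noindent
(7) \emph{Participation model of order $k$:} $\operatorname{logit}\Pr[S=1\mid X=x]$ belongs to $\cE_k$.

\medskip
For a binary measurement of a binary covariate, linear independence means that sensitivity and specificity do not sum to one. No relation is assumed between the errors in the two datasets. With $k=1$, condition (7) is the main-effects logistic model considered in \cite{dahabreh}. With $k=p$ it is no restriction.

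\subsection{What the data determine}

Let $P$ and $Q$ be the distributions of $X$ among participants and non-participants, regarded as vectors in $\R^{\cX}$. Put $\mu(x)=\E[Y^a\mid X=x,S=1]$ and $\nu(x)=\mu(x)P(x)$. Let $O$ be a diagonal matrix whose entries $O(x)$ are proportional to the odds of non-participation. Then
\begin{equation}\label{eq:psi}
Q=\frac{OP}{\one OP},\qquad \psi=\sum_x\mu(x)Q(x)=\frac{\one O\nu}{\one OP},\qquad \log O\in\cE_k .
\end{equation}
Let $L_j$ be the linear map that sends a distribution of $X_j$ to the corresponding distribution of $V_j$, and let $K_j$ be the analogous map for $W_j$. For finite-valued measurements these are matrices whose columns sum to one. Put $L=\bigotimes_jL_j$ and $K=\bigotimes_jK_j$. The observed data determine
\[
\eta=(LP,\;L\nu,\;KQ).
\]
The middle component is the measure $B\mapsto\E[I(V\in B)Y^a\mid S=1]$, by (5), and it is identified by (1) and (2).

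We say that $\psi$ is \emph{identified at $(P,O)$} if, whatever $L$, $K$ and $\mu$ may be, every law that satisfies the conditions and has the same $\eta$ has the same $\psi$. It is \emph{generically identified} if this holds for Lebesgue-almost every $(P,\log O)$. Generic identification is the customary standard for latent class models \cite{allman}.

We say that identification \emph{fails generically} if the following holds for almost every $(P,\log O)$, every $L$, every matrix $K$ with positive entries, and almost every $\mu$: a second law satisfies the conditions and has the same observed-data distribution but a different $\psi$.

\section{Identification with independent errors}

\subsection{The threshold}

Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose there are $p\ge11$ covariates, each with $d$ levels, and conditions (1)--(7) hold with $1\le k\le p$. Put
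\[
k^*=\begin{cases}p-3,& d=2,\\ p-1,& d\ge3.\end{cases}
\]
If $k\le k^*$, then $\psi$ is generically identified in both nested and non-nested designs. If $k>k^*$, identification fails generically, even if the design is nested and the trial is known to record $X$ without error.
\end{theorem}

With 20 binary covariates, for example, the participation model may contain every interaction among 17 or fewer of them. Of the $2^{20}$ coefficients in the saturated model, only 211 are set to zero. The outcome regression is unrestricted. The assumption resembles the absence of a highest-order interaction in capture--recapture analysis \cite{fienberg}, but here it also yields testable restrictions (Section \ref{sec:est}).

\subsection{Covariates with arbitrary numbers of levels}

Define
\[
m=\sum_jd_j(d_j-1),\qquad q=N-\dim\cE_k,\qquad
q_j=\sum_{J\not\ni j,\ |J|\ge k}\ \prod_{i\in J}(d_i-1),
\]
where $J$ ranges over sets of covariates. Thus $m$ counts the misclassification parameters in one dataset and $q$ counts the omitted interaction coefficients. Of these, $(d_j-1)q_j$ involve $X_j$.

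Write $O(t,y)$ for the value of $O$ when $X_j=t$ and the other covariates equal $y$. We say that $O$ is in \emph{general position} if, for each $j$, the vectors $O(\cdot,y)\in\R^{d_j}$ for any $d_j$ distinct values of $y$ are linearly independent. For binary covariates, this says that the participation odds ratio for $X_j$ is different at different values of $y$.

\begin{theorem}\label{thm:general}
Assume conditions (1)--(7).
\begin{enumerate}
\item[(a)] Let $k\ge2$, and suppose either $k\le p-2$, or $k=p-1$ and no covariate is binary. Suppose also that one of the following holds:
\begin{enumerate}
\item[(i)] $q_j\ge(2d_j+7)m$ for every $j$;
\item[(ii)] all covariates are binary, $p\ge11$, and $k\le p-3$.
\end{enumerate}
Then almost every $O$ is in general position. For every $O$ in general position and almost every $P$, $\psi$ is identified at $(P,O)$. Moreover, $P$, $Q$, $\mu$, $L$ and $K$ are identified up to a common relabeling of the levels of each covariate.
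\item[(b)] If $q<m$ and $N/d>\sum_j(d_j^2-1)$, identification fails generically.
\end{enumerate}
\end{theorem}

For instance, (i) covers pairwise interactions among nine or more binary covariates. Covariates whose errors are dependent can be merged into a single covariate with more levels.

A competing explanation of the data amounts to a solution of $q$ equations in $2m$ unknown error parameters. For binary covariates, $q$ jumps from $p+1$ to $1+p+\binom p2$ when $k$ falls from $p-2$ to $p-3$, whereas $m=2p$. This count suggests the threshold but does not prove it, because the equations could be dependent or have distant solutions. Appendix \ref{app:suff} excludes all competing solutions at once. It uses a valuation to bound a dimension, a device familiar from tropical geometry \cite{bieri}.

\subsection{Main-effects models}

When $k=1$, selection and measurement both act on one covariate at a time and need not be separately identified. Their combined action is what determines $\psi$. Call a matrix $T=\bigotimes_jT_j$ with invertible real factors a \emph{product matrix}. Call it a \emph{symmetry} of $P$ if $T\ne I$ and $TP=P$.

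\begin{theorem}\label{thm:maineff}
Assume conditions (1)--(7) with $k=1$.
\begin{enumerate}
\item[(a)] If $P$ has no symmetry, $\psi$ is identified at $(P,O)$ for every $O$. Almost every $P$ has no symmetry if $N/d>\sum_j(d_j^2-1)$.
\item[(b)] Suppose $BP=0$ for a nonzero matrix $B=\sum_jB_j$, where $B_j$ acts only on the $j$th covariate. Then, for almost every $O$, $\psi$ is not identified at $(P,O)$.
\item[(c)] With binary covariates, $\psi$ is generically identified if and only if $p\ge5$.
\end{enumerate}
\end{theorem}

If $V$ has the same categories as $X$, the symmetries of $P$ correspond to those of the observed table $LP$. The condition in (a) is then a property of the trial's recorded covariate distribution alone. Independent covariates fall under (b), so identification depends on associations among the covariates. The generic absence of symmetries is known in quantum information theory, for five or more binary factors \cite{gour} and for other formats \cite{sauerwein}. We include a short proof of the version we need.

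\subsection{The g-formula and inverse odds weighting}

Under Theorem \ref{thm:general}(a), the g-formula in (\ref{eq:psi}) can be evaluated with the true covariates. There is also a weighting representation. By (6), some bounded function $w$ satisfies $\E[w(V)\mid X,S=1]=O(X)$, and by (5),
\begin{equation}\label{eq:ipw}
\psi=\frac{1}{\E[w(V)\mid S=1]}\,\E\!\left[\frac{w(V)I(A=a)Y}{\Pr[A=a\mid V,S=1]}\,\Big|\,S=1\right].
\end{equation}
Our proofs show that weights computed from \emph{any} model that satisfies the conditions and fits the two covariate distributions exactly give the correct value in (\ref{eq:ipw}). Thus one set of weights serves all outcomes that satisfy (3) and (5). As in \cite{dahabreh}, the unknown sampling probability affects only the scale of $O$, which cancels.

\section{Identification with dependent errors}

Errors in routinely collected data are often correlated. Suppose now that $V$ and $W$ take values in $\cX$, so that $L$ and $K$ are $N\times N$ stochastic matrices. We consider two alternatives to independent errors.

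\emph{Layered errors.} Each of $L$ and $K$ is a product of at most $\ell$ layers, such as diagnosis, charting and billing. A layer is a tensor product of invertible stochastic matrices that act on disjoint blocks of at most $b$ covariates. The blocks are unknown and may differ across layers and datasets. This replaces condition (6).

\emph{Latent subgroups.} Trial errors satisfy (6). Non-participants belong to at most $r$ unobserved subgroups, such as different sources of care. The joint probability of pattern $x$ and subgroup $z$ is proportional to $O_z(x)P(x)$, with $\log O_z\in\cE_1$. Within subgroup $z$, errors satisfy (6) with a matrix $K_z$ specific to that subgroup. This replaces (6) and (7), and $O=\sum_zO_z$. All the errors of an individual may now be correlated.

\begin{theorem}\label{thm:dep}
Assume conditions (1)--(5).
\begin{enumerate}
\item[(a)] Assume layered errors and condition (7) with $k\ge1$, and put $\lambda=2b^{2\ell}$. If
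\[
N>2d^{\lambda+k-1}\big(4\ell p\,d^{2b}+\dim\cE_k\big),
\]
then for every $O$ and almost every $P$, $\psi$ is identified at $(P,O)$.
\item[(b)] Assume latent subgroups. If $N>d^{2r-1}(2r+1)\sum_jd_j^2$, then for almost every $P$, $\psi$ is identified for all values of the other parameters.
\end{enumerate}
\end{theorem}

For fixed $d$, $\ell$ and $b$, the inequality in (a) holds for all large $p$ and all $k\le\varepsilon p$, with $\varepsilon>0$ depending only on $d$. Part (a) does not require general position. It therefore also covers independent errors when the true participation model has only a few interactions. In (b), eleven binary covariates suffice for two subgroups. We do not claim that either bound is sharp.

\section{Estimation}\label{sec:est}

Return to conditions (1)--(7), and suppose the measurements are finite-valued. Let $\theta=(P,O,L,K,\mu)$, with $L$ and $K$ having positive entries. Estimate $LP$ and $KQ$ by sample proportions. Estimate $(L\nu)(v)$ by the trial average of $I(V=v,A=a)Y/\Pr[A=a\mid V,S=1]$. Call the resulting vector $\widehat\eta$. Let $\widehat\theta$ minimize $\|\widehat\eta-\eta(\theta)\|$ for a fixed inner-product norm, and put $\widehat\psi=\psi(\widehat\theta)$.

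\begin{theorem}\label{thm:est}
Suppose $\psi$ is generically identified and $Y$ has finite variance. Suppose the two samples are independent random samples with total size $n$, and the fraction in the trial tends to a limit in $(0,1)$. For almost every $\theta$, with probability tending to one, a minimizer exists and all minimizers give the same $\widehat\psi$. This value is a continuously differentiable function of $\widehat\eta$, and $\sqrt n(\widehat\psi-\psi)$ is asymptotically normal with mean zero.
\end{theorem}

When $V$ and $W$ take values in $\cX$, the two covariate tables have $2N-2$ degrees of freedom. The model for them has at most $2N-2-(q-2m)$ parameters. Conditions (6) and (7) are therefore jointly falsifiable whenever $q>2m$. Condition (3) remains untestable with these data.

\section{Discussion}

We showed that the conclusions of \cite{dahabreh} about potential outcome means survive, for almost all parameter values, when every covariate is misclassified in unknown and different ways in the two datasets. Table \ref{tab} summarizes the results. The reason is that the number of unknown error rates grows linearly with the number of covariates, while their joint distribution supplies exponentially many constraints.

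The recovery of $P$, $Q$, $L$ and $K$ in Theorem \ref{thm:general}(a) uses only the two covariate distributions, so $S$ may have other meanings. If $S$ indicates disease in a case-control study, the theorem identifies the odds ratios for the true exposures, up to labeling, under differential misclassification of all of them. If $S$ is a treatment, $X$ suffices to control confounding, and outcomes satisfying the analog of (5) are observed in both groups, it identifies the average treatment effect.

The results have limits. Distributions in a lower-dimensional family, such as a pairwise log-linear model for $P$, form a null set and are not covered by the generic statements. Theorem \ref{thm:est} is pointwise and gives no bound on the variance. We expect the variance to be large when the covariates are nearly independent or $k$ is near $k^*$, so validation data will remain valuable in practice. We have not determined the exact threshold for $p\le10$, other than for binary main-effects models, and we have not treated continuous true covariates.

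\begin{table}[ht]
\centering\small
\caption{Generic identification of $\E[Y^a\mid S=0]$ without validation data. In nested designs the same results hold for $\E[Y^a]$.}\label{tab}
\begin{tabular}{llll}
\toprule
Errors & Covariates & Participation model & Identified\\
\midrule
Independent & binary, $p\ge11$ & order $k$ & if and only if $k\le p-3$\\
Independent & $d\ge3$ levels each, $p\ge11$ & order $k$ & if and only if $k\le p-1$\\
Independent & binary & main effects & if and only if $p\ge5$\\
Layered & at most $d$ levels & order $k\le\varepsilon p$ & if $p$ is large\\
$r$ subgroups & binary & main effects by subgroup & if $2^p>2^{2r+1}(2r+1)p$\\
\bottomrule
\end{tabular}
\end{table}

\appendix
\numberwithin{equation}{section}

\section{Preliminary results}

\subsection{Generic covariate distributions}

Let $\Q(O)$ be the field generated by the entries of $O$. Call $P$ \emph{generic} if the $N-1$ ratios $P(x)/P(x_0)$, for a fixed pattern $x_0$, are algebraically independent over $\Q(O)$. This excludes countably many polynomial equations. It therefore holds for almost every $P$ and, by Fubini's theorem, for almost every pair $(P,\log O)$.

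The equations we study are homogeneous in $P$. After multiplying a generic $P$ by a suitable positive transcendental number, we may assume that all $N$ entries are algebraically independent over $\Q(O)$. Additivity of transcendence degree then gives the following.

\begin{lemma}\label{lem:generic}
Let $P$ be generic, and let $F\subset\R$ be a field of transcendence degree at most $s$ over $\Q(O)$. Then $F(P)$ has transcendence degree at least $N-s$ over $F$. In particular, a matrix over $F$ that annihilates $P$ has rank at most $s$.
\end{lemma}

When no $O$ is specified, we use this lemma with $\Q$ in place of $\Q(O)$.

\subsection{Comparing two explanations of the data}

Call $P$ \emph{concise} if, for each $j$, the $d_j\times(N/d_j)$ matrix with entries $P(t,y)$ has rank $d_j$. If $P$ is generic and $N/d_j\ge d_j$ for all $j$, then $P$ and $OP$ are concise.

\begin{lemma}\label{lem:reduce}
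Let $P$ and $OP$ be concise. Suppose a second law, marked by primes, satisfies (1)--(7) and has the same $\eta$. Then there are product matrices $G=\bigotimes_j G_j$ and $H=\bigotimes_j H_j$, whose factors have unit column sums, such that $L=L'H$, $K=K'G$, $P'=HP$, $\nu'=H\nu$ and $Q'=GQ$. After rescaling $O'$,
\begin{equation}\label{eq:key}
GOP=O'HP.
\end{equation}
If $GO=O'H$, then $\psi'=\psi$.
\end{lemma}

\begin{proof}
Consider the measures $B\mapsto\Pr[V_j\in B,\ V_{-j}\in B'\mid S=1]$, as $B'$ ranges over measurable rectangles. By conciseness and (6), they span the range of $L_j$. They also lie in the range of $L_j'$. Both ranges have dimension $d_j$, so $L_j=L_j'H_j$ for an invertible $H_j$. Comparing total masses shows that its columns sum to one. Since $L'$ is injective, $P'=HP$ and $\nu'=H\nu$. The argument for $K$ is the same, and (\ref{eq:key}) follows from (\ref{eq:psi}). If $GO=O'H$, then $\one O'H=\one GO=\one O$, so $\psi'=\one O'H\nu/\one O'HP=\psi$.
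\end{proof}

\subsection{Bounds on support and rank}

The first bound is a standard lemma of Schwartz--Zippel type.

\begin{lemma}\label{lem:support}
A nonzero function of order at most $\kappa$ is nonzero on at least a fraction $d^{-\kappa}$ of the patterns.
\end{lemma}

\begin{proof}
Use induction on the number of covariates. Restrict the function to each level of the first covariate. If every restriction is nonzero, apply the induction hypothesis to each. Otherwise one restriction is zero and another is not. The latter equals their difference, which has order at most $\kappa-1$. It is therefore nonzero on a fraction at least $d^{-(\kappa-1)}$ of a set containing at least $1/d$ of the patterns.
\end{proof}

\begin{lemma}\label{lem:sum}
A nonzero sum of at most $r$ product matrices has rank at least $N/d^{r-1}$.
\end{lemma}

\begin{proof}
Use induction on $p$, the case of scalars being immediate. Let $T$ be the sum. Multiplying by an invertible matrix acting on the first covariate, we may assume that the first factor of the last summand is $I$.

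If $T=I\otimes T'$, then $T'$ is a diagonal block of $T$. It is thus a nonzero sum of at most $r$ product matrices, and $\rank T=d_1\rank T'$ gives the claim.

Otherwise there are vectors $g,h$ with $g^\top h=0$ and $(g^\top\otimes I)T(h\otimes I)\ne0$, because the matrices $hg^\top$ with $g^\top h=0$ span the matrices of trace zero. This compression removes the last summand. By induction its rank is at least $(N/d_1)/d^{r-2}\ge N/d^{r-1}$.
\end{proof}

\section{Main-effects models: proof of Theorem \ref{thm:maineff}}

\emph{Part (a).} A distribution that is not concise has a symmetry acting on one covariate. So $P$ is concise, and so is $OP$, because $O$ is a product matrix when $k=1$. By (\ref{eq:key}), the product matrix $H^{-1}O'^{-1}GO$ fixes $P$. It must equal $I$, and Lemma \ref{lem:reduce} gives $\psi'=\psi$.

Now let $P$ be generic over $\Q$, with a symmetry $T$. Write $T=c\bigotimes_j\widetilde T_j$, where each $\widetilde T_j$ has an entry equal to one. The entries of these factors generate a field of transcendence degree at most $\sum_j(d_j^2-1)$. The number $c$ is algebraic over this field, since $1/c$ is an eigenvalue of $\bigotimes_j\widetilde T_j$. Lemmas \ref{lem:generic} and \ref{lem:sum} give
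\[
N/d\le\rank(T-I)\le\sum_j(d_j^2-1),
\]
contrary to the hypothesis.

\emph{Part (b).} We first construct a competing law from a symmetry. Suppose $T=\bigotimes_jT_j$ fixes $P$ and each $M_j=K_jO_jT_j$ has positive entries, where $O=\bigotimes_jO_j$. Let $O_j'$ be the diagonal matrix of column sums of $M_j$, and put $K_j'=M_jO_j'^{-1}$. Keep $P$, $L$, $\mu$, $\Pr[S=1]$ and the entire trial distribution unchanged. Then $K'O'P=KOTP=KOP$, so the observed-data distribution is unchanged, while
\begin{equation}\label{eq:shift}
\psi'-\psi=\frac{\one O(T-I)\nu}{\one OP}.
\end{equation}
Take $K$ with positive entries and $T=\exp(\epsilon B)$. The $M_j$ are positive for small $\epsilon$. The derivative of (\ref{eq:shift}) at zero is proportional to $\one OB\nu$. This is nonzero for almost every $(O,\mu)$, because positive product vectors span $\R^\cX$.

\emph{Part (c).} For $p\ge5$ we have $2^{p-1}>3p$, so (a) applies. For $p\le3$, the matrices $\sum_jB_j$ form a space of dimension $3p+1>2^p$, so (b) applies to every $P$.

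Let $p=4$. Put $\chi_J(x)=(-1)^{\sum_{j\in J}x_j}$, and let $P_0$ be proportional to $\chi_\emptyset+\frac12\chi_{\{1,2,3,4\}}$. Let $R$ exchange the two levels of every covariate. Its fixed space contains $P_0$ and is spanned by the $\chi_J$ with $|J|$ even.

Consider the map $(g_1,\dots,g_4,\widetilde P)\mapsto(\bigotimes_j g_j)\widetilde P$, with $\widetilde P$ in this fixed space. At $(I,\dots,I,P_0)$, the range of its derivative contains the even $\chi_J$. It also contains $B_jP_0$ for every $B_j$ acting on covariate $j$. These vectors include $\chi_{\{j\}}$ and $\chi_{\{1,2,3,4\}\setminus\{j\}}$, so they span the odd $\chi_J$. The derivative is therefore onto.

Hence every $P$ near $P_0$ has a symmetry $T=gRg^{-1}$ whose factors are close to those of $R$. Fix a positive $K$, and let $O$ vary in a small open set. For $P$ close enough to $P_0$, the $M_j$ are positive, and (\ref{eq:shift}) is nonzero for almost every $(O,\mu)$. Identification thus fails on a set of positive measure. \qed

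\section{Sufficiency: proof of Theorem \ref{thm:general}(a)}\label{app:suff}

\subsection{A valuation lemma}

A valuation $v$ on a field takes values in an ordered abelian group, with $v(0)=\infty$. It satisfies $v(gh)=v(g)+v(h)$ and $v(g+h)\ge\min\{v(g),v(h)\}$, with equality when $v(g)\ne v(h)$. We use one standard theorem: a valuation extends to any algebraic extension, and the extended value group lies in the divisible hull of the original group \cite[Chapter 3]{engler}.

Let $\cE_k^\perp$ be the orthogonal complement of $\cE_k$ in $\R^\cX$. It is spanned by integer vectors.

\begin{lemma}\label{lem:val}
Let $F\subset\R$ be a field and $C$ an $N\times N$ matrix over $F$. Suppose the vectors $\beta$ and $\alpha=C\beta$ are positive, $\log\alpha-\log\beta\in\cE_k$, and $F(\beta)$ has transcendence degree at least $N-s$ over $F$. Let $\cY\subset\cX$. Suppose every set of rows of $C$ that has rank at most $s$ on the columns outside $\cY$ has at most $\xi$ members.

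Then there is a set $\cZ\subset\cY$ with $|\cY\setminus\cZ|\le2s+\xi$ such that the restriction of $\cE_k^\perp$ to $\cZ$ has dimension at most $s$.
\end{lemma}

\begin{proof}
Choose $\mathcal I\subset\cX$ so that $(\beta_x)_{x\in\mathcal I}$ is a transcendence basis of $F(\beta)$ over $F$. Put
\[
\sigma=N-|\mathcal I|\le s,\qquad \mathcal I_1=\mathcal I\cap\cY,\qquad \mathcal I_0=\mathcal I\setminus\cY .
\]
Let $F_0=F(\beta_x:x\in\mathcal I_0)$. For a nonzero polynomial over $F_0$ in the variables $(\beta_y)_{y\in\mathcal I_1}$, let $v$ be its lexicographically smallest exponent vector. This defines a valuation on $F(\beta_x:x\in\mathcal I)$. Extend it to $F(\beta)$, with values in $\Q^{\mathcal I_1}$. Then $v=0$ on the nonzero elements of $F_0$. For $y\in\mathcal I_1$, $v(\beta_y)$ is the unit vector $\gamma_y$, which is positive.

\emph{There are few other values.} Call a value of a nonzero $F$-linear combination of the $\beta_x$ \emph{exceptional} if it is neither $0$ nor one of the $\gamma_y$. Combinations with distinct exceptional values, together with $(\beta_x)_{x\in\mathcal I}$, are linearly independent over $F$. Indeed, after the terms indexed by $\mathcal I_0$ are collected into one, the nonzero terms of a linear relation would have distinct values. The $F$-span of the $\beta_x$ has dimension at most $N$, so there are at most $\sigma$ exceptional values.

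\emph{Few of the $\alpha_x$ have positive value.} The set $\mathcal N=\{g\in F^\cX:v(g^\top\beta)>0\}$ is a vector space over $F$. It contains no nonzero vector supported on $\mathcal I_0$, so $\dim\mathcal N\le\sigma+|\mathcal I_1|$. It contains all vectors supported on $\mathcal I_1$. Its projection onto the coordinates outside $\cY$ therefore has dimension at most $\sigma$. Row $x$ of $C$ lies in $\mathcal N$ whenever $v(\alpha_x)>0$. By hypothesis, there are at most $\xi$ such rows.

\emph{Construction of $\cZ$.} Let $\cZ$ consist of those $y\in\mathcal I_1$ for which $\gamma_y$ is not the value of any $\alpha_x$, nor of any $\beta_x$ with $x\ne y$. At most $\sigma$ elements of $\cY$ lie outside $\mathcal I_1$. At most $\xi$ are removed because of the $\alpha_x$. At most $\sigma$ are removed because of the $\beta_x$, since only $x\notin\mathcal I$ can cause a removal. So $|\cY\setminus\cZ|\le2s+\xi$.

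For an integer vector $f\in\cE_k^\perp$, we have $\prod_x(\alpha_x/\beta_x)^{f(x)}=1$. Hence
\[
\sum_xf(x)\{v(\alpha_x)-v(\beta_x)\}=0 .
\]
Project this identity from $\Q^{\mathcal I_1}$ onto $\Q^\cZ$. The terms involving $v(\beta_y)$ with $y\in\cZ$ contribute $-f|_\cZ$. Every other value either projects to zero or is exceptional. Thus $f|_\cZ$ lies in the span of the projections of at most $\sigma$ exceptional values, and this span does not depend on $f$.
\end{proof}

\subsection{Every competing explanation is a relabeling}

Let $O$ be in general position and $P$ generic. Under either (i) or (ii) we have $N/d_j\ge d_j$, so Lemma \ref{lem:reduce} applies. Let $F$ be generated by the entries of $O$, $G$ and $H$. Its transcendence degree over $\Q(O)$ is at most $s=2m$. Put
\[
\beta=HP,\qquad C=GOH^{-1},\qquad\alpha=C\beta .
\]
Both vectors are positive, and $\log\alpha-\log\beta=\log O'\in\cE_k$ by (\ref{eq:key}). By Lemma \ref{lem:generic}, $F(\beta)=F(P)$ has transcendence degree at least $N-s$ over $F$.

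Suppose that, for some $j$, the matrices $G_j$ and $H_j$ are not both permutation matrices. Steps 1--3 derive a contradiction.

\emph{Step 1: choice of a level.} For levels $t,t'$ of $X_j$, define the vector $\omega_{tt'}$ by $\omega_{tt'}(i)=G_j(t,i)H_j^{-1}(i,t')$. We claim that some level $t_0$ has the following property: for every $t$ there is $t'\ne t_0$ with $\omega_{tt'}\ne0$.

If not, then for each $t_0$ there is a $t$ such that row $t$ of $G_j\Lambda H_j^{-1}$ vanishes outside column $t_0$ for every diagonal $\Lambda$. Since $G_jH_j^{-1}$ has no zero row, the map $t_0\mapsto t$ is a bijection. All the matrices $G_j\Lambda H_j^{-1}$ are then supported on one permutation pattern. It follows that
\[
G_j\Lambda G_j^{-1}=(G_j\Lambda H_j^{-1})(G_jH_j^{-1})^{-1}
\]
is diagonal. Taking $\Lambda$ with distinct entries shows that each column of $G_j$ has one nonzero entry. The same then holds for $H_j=(G_jH_j^{-1})^{-1}G_j$. Unit column sums make both permutation matrices, which proves the claim.

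\emph{Step 2: a rank bound.} Let $\cY=\{x:x_j=t_0\}$. For each $t$, choose $t'$ as in Step 1. The block of $C$ with row level $t$ and column level $t'$ is $G_{-j}\Delta H_{-j}^{-1}$. Here $G_{-j}$ and $H_{-j}$ are the products of the other factors, and $\Delta$ is diagonal with entries $\omega_{tt'}^\top O(\cdot,y)$. By general position, at most $d_j-1$ of these entries vanish.

Any $h$ rows of $C$ with level $t$ therefore have rank at least $h-(d_j-1)$ on the columns outside $\cY$. Lemma \ref{lem:val} applies with $\xi=d_j(s+d_j-1)$. It gives a set $\cZ\subset\cY$ that omits at most
\[
e=2s+d_j(s+d_j-1)
\]
patterns of $\cY$ and on which $\cE_k^\perp$ has dimension at most $s$.

\emph{Step 3: the contradiction.} Let $\phi$ be a function of the other $p-1$ covariates that is orthogonal to all such functions of order at most $k-1$. For $t_1\ne t_0$, the function $\{I(x_j=t_0)-I(x_j=t_1)\}\phi(x_{-j})$ belongs to $\cE_k^\perp$ and restricts to $\phi$ on $\cY$. These functions $\phi$ form a space of dimension $q_j$.

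In case (i), deleting $e$ patterns lowers the dimension by at most $e$, so
\[
q_j\le s+e=(2d_j+6)m+d_j(d_j-1)<(2d_j+7)m .
\]
This contradicts (i).

In case (ii), $s=4p$ and $e=16p+2$. Since $k\le p-3$, we may take $\phi=(-1)^{\sum_{i\ne j}x_i}g$ for any function $g$ of order at most two in the other covariates. These functions form a space of dimension $1+\binom p2$. By Lemma \ref{lem:support}, each nonzero one is nonzero on at least $2^{p-3}$ patterns of $\cY$. For $p\ge11$ we have $2^{p-3}>16p+2$, so none of them vanishes on $\cZ$. Hence $1+\binom p2\le4p$, which is false for $p\ge11$.

\emph{Step 4: the two relabelings agree.} All $G_j$ and $H_j$ are now permutation matrices. Let $\pi$ be the permutation of $\cX$ induced by $GH^{-1}$. Then $\alpha_{\pi(x)}/\beta_x\in\Q(O)$, and the $\beta_x$ are algebraically independent over $\Q(O)$. In the identity $\prod_x(\alpha_x/\beta_x)^{f(x)}=1$, the exponent of $\beta_x$ is $f(\pi(x))-f(x)$. So $f\circ\pi=f$ for every $f\in\cE_k^\perp$.

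It remains to show that $\cE_k^\perp$ separates patterns. Let $x_j\ne x_j'$. For each $i$, choose $z_i\ne x_i$, and let $h_i$ be the function of the $i$th covariate that equals $1$ at $x_i$, $-1$ at $z_i$, and $0$ elsewhere. If $k\le p-2$, let $f$ be $\prod_{i\ne j}h_i$ times the indicator that the $j$th covariate equals $x_j$. If $k=p-1$ and $d_j\ge3$, choose $z_j\ne x'_j$ and let $f=\prod_ih_i$. In both cases $f\in\cE_k^\perp$, $f(x)=1$ and $f(x')=0$.

Hence $\pi$ is the identity and $G=H$. By Lemma \ref{lem:reduce}, the primed quantities are a relabeling of the original ones, and $\psi'=\psi$.

\subsection{General position}

Fix $j$ and distinct values $y^1,\dots,y^{d_j}$ of the other covariates. The determinant of the matrix with entries $O(t,y^l)$ is an analytic function of $\log O\in\cE_k$. It suffices to show that it is not identically zero. Since $k\ge2$, we may take $O(t,y)=\prod_{i\ne j}\tau_i(t,y_i)$ with free positive parameters $\tau_i(t,y_i)$. Distinct permutations in the expansion of the determinant give distinct monomials, because the factors with first argument $t$ determine the value of $y$ assigned to row $t$. So the determinant is a nonzero polynomial in these parameters. \qed

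\section{Necessity and the threshold}

\subsection{Proof of Theorem \ref{thm:general}(b)}

Let $\Phi(Q)$ be the orthogonal projection of $\log Q$ onto $\cE_k^\perp$, which has dimension $q$. Condition (7) says that $\Phi(Q)=\Phi(P)$. Tuples $(G_1,\dots,G_p)$ of invertible matrices with unit column sums form a group of dimension $m$. We write $G$ for such a tuple and for its tensor product, which determines it.

Let $\rho(Q)$ be the rank at the identity of the map $G\mapsto\Phi(GQ)$. The Jacobian has entries that are rational in $Q$, so $\rho$ attains its maximum on an open set of full measure. By the group property, the rank of the same map at $G$ is $\rho(GQ)$. For $Q$ in that open set, the map therefore has constant rank, at most $q<m$, near the identity. By the constant rank theorem, there are $G\ne I$ arbitrarily close to $I$ with $\Phi(GQ)=\Phi(Q)$.

Almost every $Q$ has no symmetry, by Theorem \ref{thm:maineff}(a), so $Q'=GQ$ differs from $Q$. For $G$ close to $I$, $Q'$ is a positive distribution and each $K_j'=K_jG_j^{-1}$ is a positive stochastic matrix of full column rank.

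Keep the trial distribution and $\Pr[S=1]$ unchanged. Give non-participants the covariate distribution $Q'$, the errors $K'$, and the outcome regression $\mu$. All conditions hold, because $\Phi(Q')=\Phi(P)$. The observed-data distribution is unchanged, because $K'Q'=KQ$. Finally, $\psi'-\psi=\mu^\top(Q'-Q)$ is nonzero for almost every $\mu$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Here $N/d=d^{p-1}>p(d^2-1)$, so Theorem \ref{thm:maineff}(a) covers $k=1$. For $2\le k\le k^*$ and $d=2$, use case (ii) of Theorem \ref{thm:general}(a).

For $2\le k\le k^*$ and $d\ge3$, we have $q_j\ge(d-1)^{p-1}$ and $m=pd(d-1)$. Case (i) then follows from
\[
(d-1)^{p-4}\ge2^{p-4}\ge\frac{39}{4}\,p\ge\frac{d(2d+7)}{(d-1)^2}\,p\qquad(p\ge11).
\]

If $k>k^*$, then $q\le p+1<2p=m$ when $d=2$, and $q=0$ when $d\ge3$. Theorem \ref{thm:general}(b) applies, and its construction changes neither $L$ nor $\Pr[S=1]$. \qed

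\section{Dependent errors: proof of Theorem \ref{thm:dep}}

\subsection{Layered errors}

Let $P$ be generic. For a competing law with the same $\eta$, put $G=K'^{-1}K$ and $H=L'^{-1}L$. These matrices have unit column sums, and each is a product of at most $2\ell$ layers or inverses of layers. We again have $P'=HP$, $\nu'=H\nu$ and (\ref{eq:key}), so it suffices to prove $GO=O'H$.

Put $C=GOH^{-1}$. Then $(C-O')HP=0$. The layers of $L,K,L',K'$ have at most $4\ell pd^{2b}$ entries in total. Since $\cE_k$ has a basis of indicator functions, the entries of $O'$ are products of $\dim\cE_k$ parameters. Lemma \ref{lem:generic} gives
\begin{equation}\label{eq:upper}
\rank(C-O')\le4\ell pd^{2b}+\dim\cE_k .
\end{equation}
If $C$ is diagonal, then $C=O'$, because $HP$ is positive, and we are done.

Otherwise, $C$ fails to commute with the diagonal projection $Z$ onto some set $\{x:x_j=t\}$. Since $Z$ commutes with $O'$,
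\[
\rank(CZ-ZC)\le2\rank(C-O').
\]
Put $Z_1=H^{-1}ZH$ and $Z_2=G^{-1}ZG$, so that
\[
G^{-1}(CZ-ZC)H=OZ_1-Z_2O .
\]
Conjugation by a layer multiplies the number of covariates on which a matrix acts by at most $b$. This is the usual light-cone bound for shallow circuits. Thus $Z_1$ and $Z_2$ act only on a set $J$ of at most $\lambda$ covariates.

The matrix $OZ_1-Z_2O$ is therefore block diagonal, with one block for each value $y$ of the covariates outside $J$. There are at least $N/d^\lambda$ blocks. For values $t,t'$ of the covariates in $J$, the corresponding entry of block $y$ is
\[
O(t,y)Z_1(t,t')-Z_2(t,t')O(t',y).
\]
Choose $t,t'$ so that this is nonzero for some $y$. Either it is nonzero for all $y$, or it vanishes exactly where $\log O(t,y)-\log O(t',y)$ equals a certain constant. That difference has order at most $k-1$ in $y$. By Lemma \ref{lem:support}, a fraction at least $d^{-(k-1)}$ of the blocks are nonzero. Hence
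\[
\rank(C-O')\ge\frac{N}{2d^{\lambda+k-1}},
\]
which contradicts (\ref{eq:upper}) under the stated inequality. \qed

\subsection{Latent subgroups}

Let $P$ be generic over $\Q$. Put $M=\sum_zK_zO_z$, so that the distribution of $W$ is proportional to $MP$, and $\one M=\one O$. For a competing law, $H=L'^{-1}L$ is a product matrix with $P'=HP$ and $\nu'=H\nu$. After rescaling the $O'_z$, we have $(M-M'H)P=0$.

The entries of $M-M'H$ are determined by at most $2r+1$ product matrices. By Lemma \ref{lem:generic}, its rank is at most $(2r+1)\sum_jd_j^2$. It is also a sum of at most $2r$ product matrices, so by Lemma \ref{lem:sum} it is zero or has rank at least $N/d^{2r-1}$. The stated inequality forces $M=M'H$. Then $\one O=\one O'H$, and $\psi'=\psi$. \qed

\section{Estimation: proof of Theorem \ref{thm:est}}

We use the following facts about semialgebraic sets \cite[Chapters 2 and 9]{bcr}. They are preserved by projections, closures and Boolean operations. The set $\overline\cH\setminus\cH$ has smaller dimension than $\cH$. A semialgebraic set has a finite stratification into smooth manifolds, compatible with finitely many given subsets, such that a given semialgebraic function is $C^2$ on each stratum in its domain. The image of a nonempty open semialgebraic set under a rational map has dimension equal to the maximal rank of the derivative.

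Parametrize $O$ by the exponentials of its coefficients in a basis of indicator functions. The parameter space $\Theta$ is then an open semialgebraic subset of a Euclidean space, and $\eta(\theta)$ and $\psi(\theta)$ are rational functions. Let $\cH=\eta(\Theta)$ have dimension $h$. The derivative of $\eta$ has rank $h$ outside a null set. Consequently, every semialgebraic subset of $\cH$ of dimension less than $h$ has a null preimage.

The points of $\cH$ that are compatible with two values of $\psi$ form a semialgebraic set. If this set had dimension $h$, it would contain a nonempty relatively open subset of $\cH$. The preimage of that subset would be open and nonempty, contradicting generic identification. So this set has dimension less than $h$, and off it $\psi$ is a semialgebraic function of $\eta$.

Stratifying $\overline\cH$ now shows that, for almost every $\theta$, the point $\eta(\theta)$ has a neighborhood in which $\overline\cH$ is a smooth manifold contained in $\cH$. On this manifold, $\psi=\Psi(\eta)$ for a $C^2$ function $\Psi$.

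Near $\eta(\theta)$, the nearest-point projection $\Pi$ onto $\overline\cH$ is unique and continuously differentiable, and it takes values in this manifold. Since $\widehat\eta$ is consistent, with probability tending to one a minimizer exists and $\widehat\psi=\Psi\{\Pi(\widehat\eta)\}$. The central limit theorem for $\widehat\eta$ and the delta method complete the proof. \qed

\end{document}
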